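\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbf{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\partial}

\begin{document}

\begin{center}\LARGE\bf
B\"acklund transformations and spectrality\\
for the double elliptic many-body system
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct B\"acklund transformations (BT's) for the $n$-particle double
elliptic system of Koroteev and Shakirov, of which the elliptic Ruijsenaars
model is a limit. The elementary transformation $B_\la$ is generated by a sum
of Abelian integrals on a curve of genus $n+1$ drawn through the particles. It
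takes the Hamiltonians to ratios of Riemann theta functions and has the
spectrality property of Kuznetsov and Sklyanin. The quotients
$B_{\la'}^{-1}\circ B_\la$ are commuting algebraic canonical transformations of
the Koroteev--Shakirov system itself, spectral in both parameters. We also
obtain the dual BT's and a separation of variables, and recover the
Ruijsenaars formulae in the limit.
\end{abstract}

\section{Introduction}

A B\"acklund transformation (BT) of a finite-dimensional integrable system can
be viewed as a family of canonical maps $B_\la$ preserving the Hamiltonians.
Kuznetsov and Sklyanin \cite{KS} noticed that $\la$ and its conjugate $\mu$
form a point of the spectral curve. They called this \emph{spectrality},
checked it for the periodic Toda lattice and for the discrete-time elliptic
Ruijsenaars model of \cite{NRK}, and used it to separate variables. Spectrality
has since been explained geometrically for systems linearized on hyperelliptic
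Jacobians \cite{KV} and in variational terms \cite{Sur}. The quantum
counterpart of the Ruijsenaars BT is constructed in \cite{RR}.

Above the elliptic Ruijsenaars model stands the double elliptic one, elliptic
in the momenta as well as in the coordinates. It is known in two forms. In the
first \cite{BMMM,MM,BH,ABMMZ} the Hamiltonians are ratios of theta functions
whose period matrix depends on the coordinates. In the second, due to Koroteev
and Shakirov \cite{KSh}, they are explicit series in the particle variables.
For the second form Grekov and Zotov \cite{GZ} found a determinant formula and
a Manakov triple. Koroteev \cite{Kor} has recently identified its generic level
sets with fibres of a Lagrangian fibration of a generalized Kummer variety
(cf.\ \cite{Gul}) and has given separated coordinates. To our knowledge, no BT
or integrable time discretization has been given for either form.

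Here we extend the results of \cite{KS} to the double elliptic system, for every
$n\ge2$ and generic values of its three parameters. The new feature is that the
elementary BT leads from the second form of the model to the first. Going there
with one value of the parameter and back with another gives a BT of the
Koroteev--Shakirov system. Under it the particles slide along one fixed curve,
according to Abel's theorem.

Several ingredients are borrowed. The determinant is that of \cite{GZ}, and the
curve with its period matrix is that of \cite{BH}. Sums of integrals of $p\,dq$
are the classical generating functions of separation of variables
(cf.\ \cite{GNR}). Two-point BT's as translations on Jacobians appear in
\cite{KV}, and BT's as non-autonomous Hamiltonian flows in \cite{Sur,Zul}. That
the fibres in \cite{Gul,Kor} admit translations is clear in the abstract. Our
contribution is the transformations in the particle variables, their generating
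function and their spectrality.

Section 2 derives the general consequences of spectrality for a BT between two
different systems. Section 3 constructs such a BT for the double elliptic
model. Section 4 treats the two-point BT's and their Ruijsenaars limit, and
section 5 collects the conclusions.

\section{Spectrality and two-point transformations}

Take two systems with $n$ degrees of freedom, with Darboux variables $(X,x)$,
$(Y,y)$ and Hamiltonians $H_m(X,x)$, $\tilde H_m(Y,y)$, $m=1,\dots,n$. In this
section everything is holomorphic and local, and the Hamiltonians are not
assumed to commute. Let a function $F_\la(y;x)$ define $X$, $Y$ and $\mu$ by
\begin{equation}\label{dF}
 dF_\la=\sum_i X_i\,dx_i-\sum_i Y_i\,dy_i-\mu\,d\la .
\end{equation}
We require three properties.
\begin{itemize}
\item \emph{Canonicity.} $\det(\dd^2F_\la/\dd x_i\dd y_k)\ne0$, so that
\eqref{dF} defines an invertible canonical map $B_\la:(X,x)\mapsto(Y,y)$.
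\item \emph{Invariance of Hamiltonians.} $H_m(X,x)=\tilde H_m(Y,y)$.
\item \emph{Spectrality.} If $w(u,v;H)=0$ is the spectral curve, then
$w(\la,\mu;H)=0$, and $\dd_vw\neq0$ at this point. Thus $\mu=h(\la;H)$ for a
holomorphic branch $v=h(u;H)$ of the curve.
\end{itemize}

The \emph{two-point transformation}
$B_{\la'\la}=B_{\la'}^{-1}\circ B_\la:(X,x)\mapsto(X',x')$ acts within the first
system. It is canonical and preserves the $H_m$. On its graph the function
$\Phi=F_\la(y;x)-F_{\la'}(y;x')$ satisfies
\begin{equation}\label{dPhi}
 d\Phi=\sum_iX_i\,dx_i-\sum_iX_i'\,dx_i'-\mu\,d\la+\mu'\,d\la',
\end{equation}
and both $(\la,\mu)$ and $(\la',\mu')$ lie on the spectral curve. This is
spectrality in each of the two parameters.

\emph{Commutativity} follows by the argument of \cite{Sur,Zul}. Differentiating
\eqref{dF} gives
\[
 \sum_i dX_i'\wedge dx_i'-d\mu'\wedge d\la'=\sum_i dY_i\wedge dy_i,
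 \qquad \mu'=h(\la';H(X',x')).
\]
Contracting with $\dd/\dd\la'$ at fixed $(Y,y)$, we get
\begin{equation}\label{flow}
 \frac{dx_i'}{d\la'}=\frac{\dd h(\la';H)}{\dd X_i'},\qquad
 \frac{dX_i'}{d\la'}=-\frac{\dd h(\la';H)}{\dd x_i'} .
\end{equation}
The $H_m$ are constant along these trajectories, so $\{h(u;H),H_m\}=0$. Hence
$h(u;H)$ commutes with every function of $H$. For $\la'$ near $\la$, the map
$B_{\la'\la}$ is therefore the time-one flow of $\int_\la^{\la'}h(u;H)\,du$.
Any two such maps commute, whether or not they use the same branch $h$.

For \emph{separation of variables} we adapt the recipe of \cite{KS}. Fix $n$
points of the spectral curve at which the three properties hold. Denote their
first coordinates by $\la_i^0$ and their branches by $h_i$, and assume
\begin{equation}\label{nondeg}
 \det\frac{\dd h_i(\la_i^0;H)}{\dd H_m}\ne0,\qquad
 \det\frac{\dd H_m}{\dd X_i}\ne0 .
\end{equation}
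Put $(\bar X,\bar x)=B_{\la_n^0\la_n}\circ\dots\circ B_{\la_1^0\la_1}(X,x)$ and
freeze $\bar x$, so that $(X,x)$ becomes a function of
$(\bar X,\la_1,\dots,\la_n)$. Adding the $n$ identities \eqref{dPhi} and
differentiating, we find
\begin{equation}\label{sov}
 \sum_i dX_i\wedge dx_i=\sum_i d\mu_i\wedge d\la_i,\qquad w(\la_i,\mu_i;H)=0 .
\end{equation}
Since $\mu_i=h_i(\la_i;H(\bar X,\bar x))$, conditions \eqref{nondeg} give
$\det(\dd\mu_i/\dd\bar X_j)\ne0$. The two-form in \eqref{sov} is thus
nondegenerate, and both $(X,x)$ and $(\mu_i,\la_i)$ are local coordinates. We
obtain a separating canonical transformation depending on $n$ parameters
$\bar x_i$. The first condition in \eqref{nondeg} also turns
$\{h_i,H_l\}=0$ into $\{H_m,H_l\}=0$.

Finally, suppose that $\dd_uw\ne0$. Then $\mu$ can replace $\la$ as the
independent parameter, and
$d(F_\la+\la\mu)=\sum X_i\,dx_i-\sum Y_i\,dy_i+\la\,d\mu$. This defines the
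\emph{dual BT}. It is canonical, intertwines the Hamiltonians and is spectral.
The proof of commutativity applies to it with $u$ and $v$ exchanged.

\section{Double elliptic model}

Write $\e(z)=\exp(2\pi iz)$ and $\one=(1,\dots,1)\in\Z^n$. Let $\vt(z)$ be the
odd Jacobi theta function, with $\vt(z+1)=-\vt(z)$ and
$\vt(z+\tau)=-\e(-\tau/2-z)\vt(z)$. The parameters $\tau,\rho,\eta$ satisfy
$\mathrm{Im}\,\tau>0$ and
$\mathrm{Im}\,\tau\,\mathrm{Im}\,\rho>n(\mathrm{Im}\,\eta)^2$, which makes the
series below converge. In additive notation the Hamiltonians of \cite{KSh,GZ}
are $H_m=O_m/O_0$, where
\begin{equation}\label{O}
 O_m=(-1)^m\!\!\sum_{\nu\in\Z^n,\ \nu\cdot\one=m}\!\!
 \e\Bigl(\frac\rho2(\nu\cdot\nu-m)+\nu\cdot X\Bigr)
 \prod_{i<j}\vt\bigl(x_i-x_j+(\nu_i-\nu_j)\eta\bigr).
\end{equation}
With $P=\sum X_i$, the shift $\nu\to\nu+\one$ gives
$O_{m+n}=(-1)^n\e(m\rho+P)O_m$. So $H_1,\dots,H_n$ determine all the ratios.

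Let $f_1,\dots,f_n$ be a basis of the entire functions with the multipliers of
$\vt(q)^n$, scaled so that
$\det f_\alpha(q_i)=\vt(\sum q_i)\prod_{i<j}\vt(q_i-q_j)$. Put
\[
 \Theta_\alpha(q,p)=\sum_{l\in\Z}(-1)^l\,
 \e\Bigl(\frac\rho2\,l(l-1)+lp\Bigr)f_\alpha(q+l\eta).
\]
Fourier expansion in $p$ shows that the $\Theta_\alpha$ are a basis of the space
$V$ of entire functions with the following multipliers:
\begin{equation}\label{mult}
\begin{array}{c|cccc}
 \text{shift of }(q,p)&\gamma_1=(1,0)&\gamma_2=(0,1)&\gamma_3=(\tau,n\eta)
 &\gamma_4=(\eta,\rho)\\ \hline
 \text{multiplier}&(-1)^n&1&(-1)^n\e(-n\tau/2-nq)&-\e(-p)
\end{array}
\end{equation}
The $\gamma_j$ span a lattice $\Lambda$, and $V$ defines a polarization of type
$(1,n)$ on the abelian surface $A=\C^2/\Lambda$.

The role of the Lax operator is played by the matrix of \cite{GZ},
\begin{equation}\label{Lax}
 \LL_{i\alpha}(u,v)=\Theta_\alpha\Bigl(x_i+\frac{v-\sum_jx_j}{n},\,X_i+u\Bigr).
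\end{equation}
Expanding the determinant row by row, we get
\begin{equation}\label{W}
 W(u,v)\equiv\det\LL(u,v)=\sum_{m\in\Z}O_m\,\e(mu)\,\vt(v+m\eta).
\end{equation}
The spectral curve is $W=0$, and we set $w=W/O_0$. The multipliers of $W$ are
\begin{equation}\label{multW}
\begin{array}{c|cccc}
 \text{shift of }(u,v)&(1,0)&(0,1)&(\eta,\tau)&(\rho,n\eta)\\ \hline
 \text{multiplier}&1&-1&-\e(-\tau/2-v)&(-1)^n\e(-nu-P)
\end{array}
\end{equation}
These shifts span a lattice $\hat\Lambda$. For fixed $P$ the series \eqref{W}
with arbitrary $O_0,\dots,O_{n-1}$ form a complete linear system of type $(1,n)$
on $\hat A=\C^2/\hat\Lambda$.

We take $\tau,\rho,\eta$ \emph{generic} in the following sense: neither $A$ nor
$\hat A$ is a product of polarized elliptic curves, and
$\det(\dd H_m/\dd X_i)\not\equiv0$. The last condition fails only on a proper
analytic subset, because for $\eta=0$, $\e(\rho)=0$ the $(-1)^mH_m$ are the
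elementary symmetric functions of the $\e(X_i)$. On a $(1,n)$-polarized surface
that is not a product, the general member of the linear system is a smooth curve
of genus $n+1$ \cite[\S10.1]{BL}. By the Lefschetz theorem its fundamental group
maps onto the lattice, so its preimage in $\C^2$ is connected. In particular,
the spectral curve of a generic point $(X,x)$ is smooth and irreducible.

\medskip
\emph{The auxiliary curve.} For $s\in V$ with smooth zero divisor and $c\in\C$,
let
\[
 C=\{(q,p)\in\C^2:\ s(q+c,p)=0\},\qquad \bar C=C/\Lambda\subset A .
\]
These curves depend on $n$ parameters, namely $c$ and $s$ up to a factor. As in
\cite{BH}, we use a canonical basis of cycles on $\bar C$ along which $(dq,dp)$
has the periods
\begin{equation}\label{cycles}
 \ga_0:\gamma_1,\qquad \gb_0:\gamma_3,\qquad
 \ga_k:\gamma_2,\qquad \gb_k:\gamma_4\qquad(k=1,\dots,n).
\end{equation}

To see that it exists, restrict to $\bar C$ the classes
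$\phi_j\in H^1(A,\Z)$ dual to the $\gamma_j$. They span a primitive sublattice,
again by the Lefschetz theorem. By \eqref{mult}, their only nonzero intersection
numbers are $\langle\phi_1,\phi_3\rangle=1$ and
$\langle\phi_2,\phi_4\rangle=n$. The first pair splits off and gives
$\ga_0,\gb_0$. It remains to show that, in a unimodular symplectic lattice of
rank $2n$, all primitive pairs with product $n$ are equivalent. By primitivity
some $\epsilon_1'$ has $\langle\phi_2,\epsilon_1'\rangle=1$ and
$\langle\phi_4,\epsilon_1'\rangle=0$. Hence there is a symplectic basis
$\epsilon_k,\epsilon_k'$ with $\phi_2=\epsilon_1$,
$\phi_4=n\epsilon_1'+r\epsilon_2$ and $\gcd(n,r)=1$. Replacing $\epsilon_1'$ by
$\epsilon_1'+n\epsilon_2'+r\epsilon_1$ keeps both products and makes
$\phi_4-n\epsilon_1'$ primitive. So we may take $r=1$, which is a normal form.

Let $\omega_0,\dots,\omega_n$ be the holomorphic differentials dual to the
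$\ga$-cycles and $\Pi$ their period matrix. By \eqref{cycles},
\begin{equation}\label{Pi}
 dq=\omega_0,\qquad dp=\sum_{k=1}^n\omega_k,\qquad
 \Pi=\begin{pmatrix}\tau&\eta\one^t\\ \eta\one&T\end{pmatrix},\qquad
 T\one=\rho\one .
\end{equation}

Now vary $s$ and $c$ at fixed $q$. Then
$\delta p\,dq=-\delta s\,dq/s_p+\delta c\,dp$. The first term is, up to sign, the
residue of the two-form $\delta s\,dq\wedge dp/s$ on $A$. It is holomorphic on
$\bar C$ and vanishes only if $\delta s$ is proportional to $s$. By Stokes'
theorem on the complement of a tube around $\bar C$, such a residue has zero
intersection with every $\phi_j$. For $\phi_3$ and $\phi_4$ this says that its
$\ga_0$-period and the sum of its other $\ga$-periods vanish. Consequently the
functions $y_k=\oint_{\ga_k}q\,dp+\mathrm{const}$, $k=1,\dots,n$, satisfy
\begin{equation}\label{var}
 \delta p\,dq=-\sum_{k=1}^n\delta y_k\,\omega_k,\qquad \sum_{k=1}^ny_k=-nc,
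\end{equation}
the second equality fixing the sum of the constants. If all $\delta y_k$ vanish,
then $\delta c=0$ and $\delta s$ is proportional to $s$. Thus the $y_k$ are local
coordinates on the family of curves.

The second system has the Hamiltonians $\tilde H_m=\tilde O_m/\tilde O_0$, where
\begin{equation}\label{Ot}
 \tilde O_m=(-1)^m\!\!\sum_{\nu\in\Z^n,\ \nu\cdot\one=m}\!\!
 \e\Bigl(\frac12\bigl(\nu\cdot T(y)\nu-\rho m\bigr)+\nu\cdot Y\Bigr).
\end{equation}
This is the theta-function form of the model \cite{BMMM,MM,BH,ABMMZ}, with the
centre of mass included.

\medskip
\emph{The generating function.} Choose a base point $o=(q_0,p_0)\in C$ with $q_0$
independent of $y$, and put $\A(a)=\int_o^a(\omega_0,\dots,\omega_n)$, the path
being taken on $C$. By \eqref{var},
\begin{equation}\label{dint}
 d\int_o^ap\,dq=p(a)\,dq(a)-\sum_{k=1}^n\A_k(a)\,dy_k .
\end{equation}
Let $\theta$ be the Riemann theta function with period matrix $\Pi$, and $K(y)$ a
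holomorphic representative of the Riemann vector. We use Riemann's theorems
\cite[Ch.~I, VI]{ACGH} in the following form. The zeros of $\theta$ are, modulo
periods, the vectors $\A(D)+K$ with $D$ an effective divisor of degree $n$. The
gradient of $\theta$ there is nonzero exactly when $h^0(D)=1$. The Abel image of
a canonical divisor is $-2K$.

The form $\sum_{k=1}^nK_k\,dy_k$ is closed. Indeed, fix a generic $s_0\in V$. The
$2n$ zeros $b_j$ of $s_0(q+c,p)$ on $\bar C$ form a canonical divisor, so $-2K$
is $\sum_j\A(b_j)$ plus a period vector. By \eqref{dint}, the period vector
contributes an exact form, and the points $b_j$ contribute
$\sum_jp(b_j)\,dq(b_j)$ plus an exact form. Now
\[
 \sum_j dp(b_j)\wedge dq(b_j)=\sum_j dp(b_j)\wedge d\bigl(q(b_j)+c\bigr)
 -d\Bigl(\sum_jp(b_j)\Bigr)\wedge dc .
\]
The first sum vanishes because the points $(q(b_j)+c,p(b_j))$ stay on the fixed
curve $s_0=0$. On that curve they move in a linear system, so $\sum_jp(b_j)$ is
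constant by Abel's theorem and the second term vanishes too.

Put $\kappa=(1+\eta-\rho)/2$. We shall show, in the proof of invariance, that $K$
can be chosen so that
\begin{equation}\label{norm}
 K_0=n(q_0+c)+\frac{1+\tau}2,\qquad \sum_{k=1}^nK_k=n(p_0+\kappa).
\end{equation}
Let $G(y)$ be a primitive of $\sum_{k=1}^n(\kappa-K_k)\,dy_k$, and let $a_i$ be a
point of $C$ with $q=x_i$. We define
\begin{equation}\label{F}
 F_\la(y;x)=\sum_{i=1}^n\int_o^{a_i}p\,dq-\la\sum_{i=1}^n(x_i-y_i)+G(y).
\end{equation}
With $\zeta=\sum_i\A(a_i)+K$, equations \eqref{dF} and \eqref{dint} give
\begin{equation}\label{BT}
 s(x_i+c,X_i+\la)=0,\qquad Y_k=\zeta_k-\la-\kappa,\qquad
 \mu=\sum_{i=1}^n(x_i-y_i).
\end{equation}
We call the data \emph{regular} if $C$ is smooth, $dq\ne0$ at each $a_i$, and
\begin{equation}\label{reg}
 \det\Bigl(\frac{\omega_k}{dq}(a_i)\Bigr)_{i,k=1}^n\ne0 .
\end{equation}
The $\omega_k$ are linearly independent, so generic points $a_i$ of any smooth
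$C$ are regular. The result of this section is the following.

\begin{quote}\it
Near any regular data with $O_0\ne0$, the function \eqref{F} generates a
canonical transformation $B_\la$ such that $H_m(X,x)=\tilde H_m(Y,y)$ for all
$m$, $\det\LL(\la,\mu)=0$ and $\dd_vW(\la,\mu)\ne0$.
\end{quote}

\emph{Canonicity} is condition \eqref{reg}, since
$\dd^2F_\la/\dd x_i\dd y_k=-(\omega_k/dq)(a_i)$.

To prove the \emph{invariance of the Hamiltonians} we establish the identity
\begin{equation}\label{key}
 W(u,v)=R\,\e(v/2)\,\theta(\zeta+\chi),\qquad
 \chi=\bigl(v-\mu,\,(u-\la)\one\bigr),
\end{equation}
with $R\neq0$ independent of $u$ and $v$. For the moment let $K$ be any
representative, and let \eqref{key} define a function $R(u,v)$.

First, $\dd_0\theta(\zeta)\ne0$. Indeed, by \eqref{reg} the divisor
$D=\sum a_i$ consists of distinct points, and only one holomorphic differential,
up to a factor, vanishes on it. So $h^0(D)=1$ and the gradient of $\theta$ at
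$\zeta$ is nonzero. Differentiating $\theta(\sum\A(a_i)+K)=0$ in $a_i$ gives
$\sum_{k=0}^n\dd_k\theta(\zeta)\,\omega_k(a_i)=0$. If $\dd_0\theta(\zeta)$ were
zero, \eqref{reg} would force the whole gradient to vanish. In particular,
$\theta(\zeta+\chi)$ is not identically zero.

Next we compare zeros. By \eqref{var} and \eqref{BT}, $\mu=\sum x_i+nc$ and
$a_i=(x_i,X_i+\la)$. The entries of $\LL(u,v)$ are therefore the values at the
$a_i$ of the functions
\[
 \Theta_\alpha\bigl(q+c+(v-\mu)/n,\ p+u-\la\bigr).
\]
These form a basis of sections of $\mathcal O(\bar C)\otimes E$ on $A$, where $E$
is the flat bundle with multipliers $1$, $1$, $\e(\mu-v)$, $\e(\la-u)$ along
$\gamma_1,\dots,\gamma_4$. It is trivial only for
$(u-\la,v-\mu)\in\hat\Lambda$. Outside this discrete set all cohomology of $E$
vanishes. Let $N$ be the restriction of $\mathcal O(\bar C)\otimes E$ to
$\bar C$. The exact sequence
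\[
 0\to E\to\mathcal O(\bar C)\otimes E\to N\to0
\]
shows that our functions are a basis of $H^0(N)$ and that $H^1(N)=0$. So
$\LL(u,v)$ is the matrix of the evaluation map $H^0(N)\to H^0(N|_D)$.

For a family of bundles $N$ with $H^1(N)=0$ and $\deg N(-D)=g-1$ on a curve of
genus $g$, the determinant of this evaluation map is a local equation,
multiplicities included, of the pull-back of the theta divisor by $N(-D)$
\cite[Ch.~IV]{ACGH}. Here $\mathcal O(\bar C)$ restricts to the canonical bundle.
By \eqref{cycles}, $E$ has multipliers $1$ along $\ga_k$ and $\e(-\chi_k)$ along
$\gb_k$, so its Abel image is $-\chi$. Hence
\[
 \A(N(-D))+K\equiv-2K-\chi-\A(D)+K=-(\zeta+\chi).
\]
As $\theta$ is even, $R(u,v)$ has neither zeros nor poles outside a discrete set.
By Hartogs' theorem it is entire and nowhere zero.

Finally we compare multipliers. By \eqref{Pi}, the last two shifts in
\eqref{multW} add the periods $\Pi(1,0)^t$ and $\Pi(0,\one)^t$ to $\chi$. It
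follows that $R$ has period $1$ in $u$ and in $v$, and is multiplied under these
two shifts by $\e(\Delta_1)$ and $\e(\Delta_2)$, where
\[
 \Delta_1=\zeta_0-\mu-\frac{1+\tau}2,\qquad
 \Delta_2=\sum_{k=1}^n\zeta_k-P-n(\la+\kappa).
\]
By \eqref{Pi}, $\Delta_1$ and $\Delta_2$ are precisely the differences between
the two sides of the equalities \eqref{norm}. The form $d\log R$ is holomorphic
and $\hat\Lambda$-periodic, hence constant. So $R$ is a multiple of
$\e(l_1v+l_2u)$ with integer $l_1,l_2$, and
\[
 (\Delta_1,\Delta_2)\in l_1\gamma_3+l_2\gamma_4+\Z^2\subset\Lambda .
\]
By \eqref{cycles}, adding a period vector to $K$ shifts $(\Delta_1,\Delta_2)$ by
an arbitrary element of $\Lambda$. We can thus achieve \eqref{norm}, and it
persists for nearby $y$ because $\Lambda$ is discrete. With this choice $R$ is
periodic, hence constant, and \eqref{key} is proved.

Now $\zeta+\chi=\bigl(v+\frac{1+\tau}2,\ Y+(u+\kappa)\one\bigr)$. Sum the series
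for $\theta$ over its zeroth index, using \eqref{Pi} and
\[
 \sum_{l\in\Z}\e\Bigl(\frac{\tau l^2}2+l\Bigl(z+\frac{1+\tau}2\Bigr)\Bigr)
 =\mathrm{const}\cdot\e(-z/2)\,\vt(z).
\]
The right-hand side of \eqref{key} becomes a constant multiple of
$\sum_m\tilde O_m\,\e(mu)\,\vt(v+m\eta)$. Comparison with \eqref{W} shows that
the sequences $O_m$ and $\tilde O_m$ are proportional, that is,
$H_m=\tilde H_m$.

\emph{Spectrality} comes with an explicit null-vector. Write
$s=\sum_\alpha s_\alpha\Theta_\alpha$. Since $\mu=\sum x_i+nc$, the first
equation in \eqref{BT} reads
\begin{equation}\label{null}
 \sum_\alpha\LL_{i\alpha}(\la,\mu)\,s_\alpha=0 .
\end{equation}
Hence $W(\la,\mu)=0$. By \eqref{key},
$\dd_vW(\la,\mu)=R\,\e(\mu/2)\,\dd_0\theta(\zeta)\neq0$. This completes the
proof.

Equation \eqref{null} also tells how to apply $B_\la$ to a given $(X,x)$. One
picks a point $(\la,\mu)$ of the spectral curve, puts $c=(\mu-\sum x_i)/n$, and
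takes for $s$ the null-vector of $\LL(\la,\mu)$. The generic spectral curve is
irreducible, so the variety of such pairs has a single component lying over
generic $(X,x)$. Regular data fill an open part of it, and irregularity is an
analytic condition. Thus a generic point of a generic spectral curve is regular.

\section{Two-point transformations and the Ruijsenaars limit}

We now return to the Koroteev--Shakirov variables. By \eqref{BT}, the map
$B_{\la'\la}$ is described by the equations
\begin{gather}
 s(x_i+c,X_i+\la)=0,\qquad s(x_i'+c,X_i'+\la')=0,\qquad i=1,\dots,n,
 \label{two1}\\
 \sum_{i=1}^n\int_{a_i}^{a_i'}\omega_k=\la'-\la,\qquad k=1,\dots,n,\label{two2}
\end{gather}
where $a_i=(x_i,X_i+\la)$ and $a_i'=(x_i',X_i'+\la')$. Equations \eqref{two2} say
that
\begin{equation}\label{Phi}
 \Phi=\sum_{i=1}^n\int_{a_i'}^{a_i}p\,dq
 -\la\Bigl(\sum_ix_i+nc\Bigr)+\la'\Bigl(\sum_ix_i'+nc\Bigr)
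\end{equation}
is stationary with respect to $s$ and $c$. In this form neither the basis of
cycles nor the function $G$ appears.

We identify points of the phase space that differ by a permutation of the
particles, or by shifts of the $(x_i,X_i)$ by vectors of $\Lambda$ with zero sum.
These operations preserve the symplectic form. By \eqref{mult} they multiply $W$
by a factor independent of $u$ and $v$, so they preserve the $H_m$ as well. The
result of this section is the following.

\begin{quote}\it
For generic $(X,x)$ and generic points $(\la,\mu)$, $(\la',\mu')$ of its spectral
curve, equations \eqref{two1}, \eqref{two2} have exactly one solution $(X',x')$
with $\sum x_i+nc=\mu$ and $\sum x_i'+nc=\mu'$. It is obtained by algebraic
operations on $A$. For fixed $\la,\la'$ the resulting map is canonical. It
preserves the Hamiltonians, satisfies the spectrality identity \eqref{dPhi}, and
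commutes with every other map of this kind. Compositions of $n$ such maps
separate the variables locally.
\end{quote}

For \emph{existence and uniqueness}, note that $(\la,\mu)$ determines $C$ by
\eqref{null}. The remaining conditions say that
\[
 \sum_i\A(a_i')+K=\zeta+\chi',\qquad \chi'=\bigl(\mu'-\mu,\,(\la'-\la)\one\bigr).
\]
By \eqref{key}, $\theta$ vanishes at $\zeta+\chi'$, and its gradient there is
nonzero if $\dd_vW(\la',\mu')\ne0$. Riemann's theorems give a unique divisor
$\sum a_i'$ on $\bar C$. The sum of its lifts to $C$ is fixed by \eqref{Pi}, so
$(X',x')$ is unique up to our identification. The new data are regular when
$(\la',\mu')$ is near $(\la,\mu)$, and therefore generically.

To see the \emph{algebraicity}, let $s'\in V$ be the null-vector of
$\LL(\la',\mu')$. The divisor $\sum a_i'$ is found in two steps.
\begin{enumerate}
\item On $\bar C$ the function $s'(q+c+(\mu'-\mu)/n,\ p+\la'-\la)$ has $2n$ zeros.
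Among them are $a_1,\dots,a_n$. Call the others $r_1,\dots,r_n$.
\item Take a linear combination of $\Theta_1,\dots,\Theta_n,s_q,s_p$, evaluated
at $(q+c,p)$, that vanishes at $r_1,\dots,r_n$ but not on all of $\bar C$. Its
remaining $n$ zeros on $\bar C$ are $a_1',\dots,a_n'$.
\end{enumerate}
Indeed, the divisor in step 1 belongs to the bundle $N$ of section 3 and has Abel
image $-2K-\chi'$. By \eqref{Pi} and \eqref{var}, the combinations in step 2,
multiplied by $dq/s_p$, are all the holomorphic differentials. Their divisors
have Abel image $-2K$. Subtracting, we get
$\sum\A(a_i')\equiv\sum\A(a_i)+\chi'$, as required. In particular, the map depends
meromorphically on all the data.

\emph{Canonicity}, \emph{invariance} and \emph{spectrality} follow from sections
2 and 3, since $B_\la(X,x)=B_{\la'}(X',x')$.

\emph{Commutativity} was proved in section 2 for two maps whose second points are
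close to their first points. Both compositions are meromorphic maps on the
variety formed by a phase point and four points of its spectral curve. The part
of this variety lying over generic phase points is irreducible, so the
compositions agree identically. By \eqref{flow}, $B_{\la'\la}$ is an exact time
discretization of a Hamiltonian flow of the model.

For \emph{separation of variables} we must check \eqref{nondeg}. The second
condition is part of genericity. Since $\dd h/\dd H_m=-\dd_{H_m}w/\dd_vw$, the
first holds at $n$ generic points of the irreducible spectral curve provided the
functions $\dd_{H_m}w$ are linearly independent on it. Suppose that
$\delta w=\sum_m\delta H_m\,\dd_{H_m}w$ vanishes on the curve. Then $\delta w/w$
is entire. By \eqref{multW} it is invariant under the first three shifts and
changes by a constant under the fourth. It is therefore an affine function of
$u,v$ with period $1$ in each, that is, a constant. The zeroth Fourier mode of $w$
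in $u$ is $\vt(v)$ for all $H$, so this constant is zero and all $\delta H_m$
vanish.

The \emph{dual BT's} exist as well. The derivative $\dd_uW$ does not vanish
identically on the spectral curve, because a curve of genus $n+1$ in $\hat A$ is
not a line $v=\mathrm{const}$. The formulae are unchanged: $\mu$ and $\mu'$ are
held fixed, while $\la$ and $\la'$ become Lagrange multipliers. The same matrix
\eqref{Lax} serves for both families.

\medskip
It remains to compare with \cite{KS}. At $\e(\rho)=0$ we have
$\Theta_\alpha=f_\alpha(q)-\e(p)f_\alpha(q+\eta)$, and \eqref{O} gives the
Ruijsenaars Hamiltonians
\[
 (-1)^mH_m=\sum_{|J|=m}\e\Bigl(\sum_{j\in J}X_j\Bigr)
 \prod_{j\in J,\ l\notin J}\frac{\vt(x_j-x_l+\eta)}{\vt(x_j-x_l)} .
\]
The curve $C$ becomes
\[
 \e(p)=\prod_{k=1}^n\frac{\vt(q-y_k)}{\vt(q-y_k+\eta)},\qquad\sum_ky_k=-nc,
\]
so that its moduli are now the positions of $n$ points. The function \eqref{Phi}
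is holomorphic in $\e(\rho)$ at zero, as long as the paths avoid $q=y_k$ and
$q=y_k-\eta$. In the limit, \eqref{two1} and the stationarity of $\Phi$ give
\begin{gather}
 \e(X_i)=\e(-\la)\prod_k\frac{\vt(x_i-y_k)}{\vt(x_i-y_k+\eta)},\qquad
 \e(X_i')=\e(-\la')\prod_k\frac{\vt(x_i'-y_k)}{\vt(x_i'-y_k+\eta)},\label{R1}\\
 \e(-\la)\prod_i\frac{\vt(x_i-y_k)}{\vt(x_i-y_k+\eta)}
 =\e(-\la')\prod_i\frac{\vt(x_i'-y_k)}{\vt(x_i'-y_k+\eta)} .\label{R2}
\end{gather}
In section 4 of \cite{KS}, replace $\sigma$, $\xi$, $\la$, $x_k$, $y_i$, $Y_i$ by
our $\vt$, $\eta$, $2\pi i\la$, $y_k-\eta$, $x_i$, $2\pi iX_i$. Then \eqref{R1} is
equation (4.5) of that paper, written for $\la$ and for $\la'$. Equation
\eqref{R2} says that the two values of the momenta given by its equation (4.4)
agree. The variable $\mu$ of \cite{KS} becomes our $-\mu$. Thus $B_{\la'\la}$
degenerates into the Ruijsenaars BT with parameter $\la'$ composed with the
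inverse of the one with parameter $\la$.

\section{Discussion}

Spectrality, dual BT's and separation of variables by composition of BT's all
extend from the Ruijsenaars model to the double elliptic one. What changes is the
meaning of the variables $y_k$. For the Ruijsenaars model they are again
positions of particles. For $\e(\rho)\ne0$ they are periods of a curve of genus
$n+1$, and a single BT leads to the theta-function form of the model. Our argument
also shows that both families of Hamiltonians are in involution. We claim no
priority for this, nor for the existence of separated variables
(see \cite{Gul,Kor}).

The results are classical and concern complex phase space and generic parameters.
The two-point maps are defined on a dense open set, whereas $B_\la$ and the
separating transformation are constructed locally. We have not studied real
forms, and we have not constructed a $Q$-operator. Formula \eqref{F} suggests
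that such an operator should intertwine two different quantizations of the double
elliptic system.

\end{document}
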